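\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hh}[1]{\widehat{H}^{#1,r}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}
\title[Yang-Mills in 2D]{\bf The regularity threshold for the Yang-Mills system in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity threshold for the Yang-Mills system in two space
dimensions in temporal gauge, for data in the Fourier-Lebesgue spaces
$\Hh{s}\times\Hh{s-1}$, $1<r\le2$. If $s>\frac2r-\half$, the Cauchy problem is
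locally well-posed for data of any size, with analytic dependence on the data.
For Sobolev data ($r=2$) this lowers the known condition $s>\frac34$ to
$s>\half$. For every non-abelian compact gauge group there is norm inflation if
$s<\frac2r-\half$, and the solution map is not $C^2$ if $s=\frac2r-\half$. Hence
the threshold lies exactly half a derivative above scaling for every $r$.
\end{abstract}
\maketitle
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.5em}{\it 2020 Mathematics Subject Classification:} 35Q40, 35L70}

\section{Introduction and main results}
\noindent Let $G$ be a compact group of unitary matrices with Lie algebra $\g$.
We study the Yang-Mills system
\begin{equation}\label{YM}
D^\mu F_{\mu\nu}=0
\end{equation}
for potentials $A_\mu:\R^{2+1}\to\g$, where
$$D_\mu=\partial_\mu+[A_\mu,\cdot\,]\,,\qquad
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]\,.$$
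The metric is $\mathrm{diag}(-1,1,1)$, the indices $j,k$ take the values $1,2$,
and repeated indices are summed. In terms of $A=(A_1,A_2)$ and the electric field
$E_j=F_{0j}$, the system consists of the evolution equations
\begin{equation}\label{ev}
\partial_tA_j=E_j+D_jA_0\,,\qquad \partial_tE_j+[A_0,E_j]=D_kF_{kj}
\end{equation}
and the Gauss law $D_jE_j=0$. Both are invariant under the gauge transformations
\begin{equation}\label{gauge}
A_\mu\mapsto UA_\mu U^{-1}-(\partial_\mu U)U^{-1}\,,\qquad E\mapsto UEU^{-1}\,,
\qquad U:\R^{2+1}\to G\,.
\end{equation}
In the temporal gauge $A_0=0$ the Cauchy problem reads
\begin{equation}\label{temp}
\partial_tA_j=E_j\,,\qquad\partial_tE_j=D_kF_{kj}\,,\qquad (A,E)(0)=(a,\dot a)\,.
\end{equation}
The charge density $D_jE_j$ is independent of $t$ for solutions of \eqref{temp},
so the Gauss law is only a condition on the data.

We ask how rough the data may be. We measure them in the Fourier-Lebesgue spaces
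$\Hh{s}$ with norm $\|\langle\xi\rangle^s\widehat f\|_{L^{r'}}$, where $1<r\le2$
and $\frac1r+\frac1{r'}=1$. For $r=2$ these are the Sobolev spaces $H^s$. The
scaling $A\mapsto\lambda A(\lambda t,\lambda x)$ singles out the exponent
$s_c=\frac2r-1$.

We recall the earlier work. In three space dimensions Klainerman and Machedon
\cite{KM} found the null structure of \eqref{YM} and proved global well-posedness
for finite energy data. Other proofs in the energy class are due to Oh \cite{O}
and, locally in time, to Selberg and Tesfahun \cite{ST}. Tao \cite{T} obtained
local well-posedness (LWP) in temporal gauge for small data in
$H^s\times H^{s-1}$, $s>\frac34$. Pecher \cite{P3} showed that in three
dimensions the distance to scaling can be made arbitrarily small by using
Fourier-Lebesgue spaces with $r$ near $1$. This way of approaching the scaling
exponent was introduced for wave equations by Gr\"unrock \cite{G2}, and for null
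forms in two dimensions by Grigoryan and Nahmod \cite{GN}.

In two space dimensions, regular solutions are global by Ginibre and Velo
\cite{GV}. The best low regularity result known to us is that of Pecher
\cite{P2}, in Lorenz gauge. It requires $s>\frac34$ for $r=2$ and essentially
$s>\frac32$ for $r$ near $1$. The distance to scaling is thus $\frac34$ and
$\half$, respectively, and it was not known whether either value is necessary.
For the abelian Maxwell-Klein-Gordon system, $s>\half$ was reached for $r=2$ by
Czubak and Pikula \cite{CP} in Coulomb gauge. Pecher \cite{P1} treated that system
in Coulomb and Lorenz gauge for $1<r\le2$, and his method is our starting point.

We show that the threshold for \eqref{temp} is
$$s_*:=\frac2r-\half=s_c+\half\,.$$

Throughout, $r$ is fixed, $p:=r'\in[2,\infty)$ and
$\|f\|_\alpha:=\|f\|_{\Hh{\alpha}}$. We write $\widehat{\ \cdot\ }$ and
$\widetilde{\ \cdot\ }$ for the Fourier transforms in space and in space-time,
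$\Lambda$ for the multiplier with symbol $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$,
and $\eta\wedge\zeta=\eta_1\zeta_2-\eta_2\zeta_1$. A function of $x$ is called
\emph{smooth} if it belongs to $\Hh{m}$ for all $m$. A solution is called smooth
if it is $C^1$ in time with values in all these spaces.

It is convenient to solve \eqref{temp} also in the presence of a static charge.

\begin{Def}
$\mathcal D^s$ is the set of $\g$-valued pairs
$(a,\dot a)\in\Hh{s}\times\Hh{s-1}$ for which
$\rho_0:=\partial_j\dot a_j+[a_j,\dot a_j]$ belongs to $\Hh{s-1}$. It carries the
metric induced by the norm $\|a\|_s+\|\dot a\|_{s-1}+\|\rho_0\|_{s-1}$ on triples
$(a,\dot a,\rho_0)$. We denote by $\mathcal D^s_R$ the subset where this norm is
less than $R$.
\end{Def}

The bracket $[a_j,\dot a_j]$ is well defined for $s>s_*$ by \eqref{p1} below.
Yang-Mills data are those with $\rho_0=0$, and on them the metric is just that of
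$\Hh{s}\times\Hh{s-1}$.

\begin{theorem}\label{Thm1}
Let $1<r\le2$, $s>s_*$ and $R>0$. There are $T>0$ and a Lipschitz map
$$S:\mathcal D^s_R\to C^0([-T,T],\Hh{s}\times\Hh{s-1})$$
with the following properties.
\begin{enumerate}
\item[(i)] $(A,E)=S(a,\dot a)$ solves \eqref{temp} in the sense of distributions,
and $D_jE_j=\rho_0$ for all $t$. In particular it solves \eqref{YM} if $\rho_0=0$.
\item[(ii)] For smooth data, $S(a,\dot a)$ is the unique smooth solution. Smooth
data are dense in $\mathcal D^s_R$, so $S$ is the only continuous extension of the
classical solution map.
\item[(iii)] $S$ is the restriction of a real analytic map with bounded first and
second derivatives, defined on the ball of radius $R$ in the linear space of
triples $(a,\dot a,\rho_0)$.
\end{enumerate}
\end{theorem}

The next theorem uses data with $\dot a=0$, for which the Gauss law always holds.

\begin{theorem}\label{Thm2}
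Let $\g$ be non-abelian, $1<r\le2$ and $t_0>0$.
\begin{enumerate}
\item[(a)] If $s<s_*$, there are $a_n\in C_0^\infty$ with $\|a_n\|_s\to0$ such that
the smooth solutions with data $(a_n,0)$ exist on $[0,t_0]$ and satisfy
$\|E_n(t_0)\|_\alpha\to\infty$ for every $\alpha\in\R$.
\item[(b)] Let $s=s_*$ and let $(A^\theta,E^\theta)$ be the solution with data
$(\theta a,0)$. There is no constant $C$ such that
$$\big\|\partial_\theta^2|_{\theta=0}(A^\theta,E^\theta)(t_0)\big\|_{\Hh{s}\times\Hh{s-1}}
\le C\|a\|_s^2$$
for all Schwartz functions $a$. Hence the solution map is not $C^2$ at the origin.
\end{enumerate}
\end{theorem}

\begin{Cor}
For a non-abelian compact group, the Yang-Mills system on $\R^{2+1}$ in temporal
gauge is locally well-posed in $H^s\times H^{s-1}$, with smooth dependence on the
data, if and only if $s>\half$.
\end{Cor}

\noindent{\bf Remarks:} 1. As $r\to1$ we have $s_*\to\frac32$, the value reached in
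\cite{P2}. In contrast to three dimensions, no choice of $r$ brings the threshold
closer to scaling.\\
2. At $s=s_*$ we exclude only smooth dependence. We do not decide whether the
solution map is continuous there.\\
3. We do not use the product estimate \cite[Lemma 3.4]{P1}, which is stated for
two waves of total regularity $\alpha_1+\alpha_2>\frac3{2r}$. Testing it with
$\widetilde u$ the indicator function of $\{|\xi|\sim\lambda,\ |\tau-|\xi||\le1\}$
and $v=\overline u$ shows that $\alpha_1+\alpha_2\ge\frac4r-2$ is necessary, which
is more restrictive for $r<\frac54$. This interaction of two high frequencies with
a low frequency output is the one that determines $s_*$.\\[0.3em]

In \cite{P1} null forms are estimated in $L^{r'}$ on the Fourier side by H\"older's
inequality. This reduces them to the integrals over ellipses and hyperbolas studied
by Foschi and Klainerman \cite{FK}, and the results for $r$ near $1$ and for $r=2$
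are then interpolated. We perform both steps in one H\"older inequality with three
factors. One factor is an integral over an input frequency, as in \cite{P1}. Another
is an integral over the output frequency, which gives the sharp bound for low
frequency outputs. Both are controlled by the lengths of conic arcs.

We iterate in a gauge which is of Coulomb type at high frequencies and of temporal
type at low frequencies. This avoids the singularity of $\Delta^{-1}$ in the plane
and the smallness condition of the Coulomb gauge. The preliminary gauge
transformation of the data and the space used for the return to temporal gauge are
adapted from \cite{T}.

For Theorem \ref{Thm2} we use two high frequency beams of opposite charge. Their
charges cancel at $t=0$, but the beams separate and create a low frequency electric
field. A comparable obstruction below the charge class was found for the
Maxwell-Dirac system by Selberg and Tesfahun \cite{ST2}.

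\section{Preliminaries}
In Sections 2--4 we fix $s>s_*$ and set
$$\sigma=s-s_*\,,\qquad 0<\epsilon<\min\Big(\frac\sigma2,\frac1{2p}\Big)\,,\qquad
b=\frac1r+\epsilon\,,\qquad b'=-\frac1p+2\epsilon\,.$$
For $\iota\in\{+1,-1,0\}$ we define
$$\|u\|_{X^{\alpha,\beta}_\iota}=
\|\langle\xi\rangle^\alpha\langle\tau-\iota|\xi|\rangle^\beta\widetilde u\|_{L^p_{\tau\xi}}\,,
\qquad
\|u\|_{W^\alpha}=\|\langle\xi\rangle^\alpha\widetilde u\|_{L^p_\xi(L^1_\tau\cap L^p_\tau)}\,.$$
Since $b>\frac1r$ and $b'<0$, we have for all $\iota,\iota'$
\begin{equation}\label{emb}
X^{\alpha,b}_\iota\subset W^\alpha\subset
X^{\alpha,b'}_{\iota'}\cap C^0_b(\R,\Hh{\alpha})\,.
\end{equation}
Fix $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-1,1]$. The following estimates are
due to Gr\"unrock \cite[Section 2]{G1}. The second holds whenever
$-\frac1p<b'\le0\le b\le b'+1$, with the factor $T^{1+b'-b}$. Replacing $|\xi|$ by
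$\langle\xi\rangle$ in the modulation weight gives an equivalent norm.

\begin{prop}\label{Prop.lin}
For $0<T\le1$,
\begin{align*}
\|\chi(t)e^{i\iota t\Lambda}f\|_{X^{\alpha,b}_\iota}&\lesssim\|f\|_\alpha\,,\\
\Big\|\chi(t/T)\int_0^te^{i\iota(t-t')\Lambda}F(t')\,dt'\Big\|_{X^{\alpha,b}_\iota}
&\lesssim T^\epsilon\|F\|_{X^{\alpha,b'}_\iota}\,.
\end{align*}
\end{prop}

For dyadic $\lambda\ge1$ let $f_\lambda$ be the part of $f$ with
$\lambda\le\langle\xi\rangle<2\lambda$.

\begin{lemma}\label{Lem.prod}
On $\R^d$ we have $\|fg\|_{s_0}\lesssim\|f\|_{s_1}\|g\|_{s_2}$, provided
$$s_0\le\min(s_1,s_2)\,,\qquad s_0<s_1+s_2-\tfrac dr\,,\qquad
s_1+s_2>\tfrac dr-\tfrac dp\,.$$
\end{lemma}
\begin{proof}
For $\mu\ll\lambda$, Young's and H\"older's inequalities give
$\|f_\mu g_\lambda\|_0\lesssim\mu^{d/r}\|f_\mu\|_0\|g_\lambda\|_0$. The first two
conditions imply that $\lambda^{s_0-s_2}\sum_{\mu\ll\lambda}\mu^{d/r-s_1}$ is
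bounded, so these terms can be summed in $\ell^p$ with respect to $\lambda$. The
same applies with $f$ and $g$ interchanged. For
$\lambda\sim\lambda'\gtrsim\mu$ we estimate the convolution in $L^\infty$ and get
$$\|(f_\lambda g_{\lambda'})_\mu\|_0\lesssim
\mu^{d/p}\lambda^{d/r-d/p}\|f_\lambda\|_0\|g_{\lambda'}\|_0\,.$$
The sum of $\mu^{s_0+d/p}\lambda^{d/r-d/p-s_1-s_2}$ over $\mu\lesssim\lambda$
converges by the last two conditions.
\end{proof}

For $d=2$ we have $\frac2r=s_*+\half$ and $\frac2r-\frac2p=2s_*-1$. Therefore
\begin{align}
\label{p1}\|fg\|_{\alpha-\half}&\lesssim\|f\|_s\|g\|_\alpha
&&(s-1\le\alpha\le s)\,,\\
\label{p2}\|fg\|_\alpha&\lesssim\|f\|_{s+\half}\|g\|_\alpha
&&(s-1\le\alpha\le s+\tfrac12)\,,
\end{align}
and $\Hh{s+1}$ is an algebra. The proof uses only the absolute values of the
Fourier transforms, and $L^1_\tau\cap L^p_\tau$ is a convolution algebra. So
\eqref{p1} and \eqref{p2} also hold for the norms $W^\alpha$. The case $d=1$,
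$(s_0,s_1,s_2)=(b',b,b')$ in the time variable, combined with the algebra property
in space, gives
\begin{equation}\label{p3}
\|uv\|_{X_0^{s+1,b'}}\lesssim\|u\|_{X_0^{s+1,b}}\|v\|_{X_0^{s+1,b'}}\,.
\end{equation}

We also need two standard facts on smooth solutions. First, with $B=F_{12}$,
solutions of \eqref{temp} satisfy the semilinear symmetric hyperbolic system
$$\partial_tA=E\,,\quad\partial_tE_1=-D_2B\,,\quad\partial_tE_2=D_1B\,,\quad
\partial_tB=D_1E_2-D_2E_1\,.$$
Hence smooth solutions are unique, and their supports spread at most with speed one.

Second, let $\Gamma$ be an analytic map between open subsets of the above spaces
which commutes with spatial translations. If all spatial derivatives of $f$ lie in
the first space, then $y\mapsto\Gamma(f)(\cdot+y)=\Gamma(f(\cdot+y))$ is
$C^\infty$. So all spatial derivatives of $\Gamma(f)$ lie in the second space. This
is the parameter trick of Angenent \cite{A}, and we call it the \emph{translation
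argument}.

\section{Bilinear estimates}
The following lemma replaces the explicit integrals of \cite{FK}.

\begin{lemma}\label{Lem.arc}
Let $\varphi(x)=\iota|x|+\iota'|x-z|$ with $z\in\R^2$ and
$\iota,\iota'\in\{0,\pm1\}$. For every disc $\Omega$ of radius $\varrho$ and every
$c\in\R$,
$$\int_{\Omega\cap\{|\varphi-c|\le1\}}|\nabla\varphi|\,dx\le4\pi\varrho\,.$$
Moreover $|\nabla\varphi|\ge|\sin\angle(x,x-z)|$ if $\iota\iota'\ne0$, and
$|\nabla\varphi|=1$ if exactly one of $\iota,\iota'$ vanishes.
\end{lemma}
\begin{proof}
Almost every level set of $\varphi$ is empty, a circle, an ellipse or a branch of a
hyperbola. It thus bounds a convex set, and its length inside $\Omega$ is at most
$2\pi\varrho$. The coarea formula gives the first claim. The second follows from
$|\omega\pm\omega'|\ge|\omega\wedge\omega'|$ for unit vectors $\omega,\omega'$.
\end{proof}

\begin{prop}\label{Prop.bil}
Let $\iota_1,\iota_2=\pm1$. Assume that, with $\zeta=\xi-\eta$,
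$$|\widetilde w(\tau,\xi)|\le\iint n(\eta,\zeta)\,|\widetilde u(\tau_1,\eta)|\,
|\widetilde v(\tau-\tau_1,\zeta)|\,d\tau_1d\eta\,.$$
Then
$$\|w\|_{X^{s-1,b'}_{\iota_0}}\lesssim\|u\|_{X^{s,b}_{\iota_1}}\|v\|_{X^{s,b}_{\iota_2}}$$
in each of the following cases:
\begin{enumerate}
\item[(a)] $\iota_0=0$ and $n=\langle\eta\rangle+\langle\zeta\rangle$;
\item[(b)] $\iota_0=\pm1$ and $n=|\eta\wedge\zeta|/\min(|\xi|,|\eta|,|\zeta|)$.
\end{enumerate}
\end{prop}
\begin{proof}
By symmetry we may restrict to $|\eta|\le|\zeta|$. We further restrict
$\langle\xi\rangle,\langle\eta\rangle,\langle\zeta\rangle$ to dyadic blocks of sizes
$\lambda_0,\lambda_1,\lambda_2$. All integrals below are over this region. Put
$\mu=\min(\lambda_0,\lambda_1)$. Either $\lambda_1\ll\lambda_2\sim\lambda_0$ or
$\lambda_0\lesssim\lambda_1\sim\lambda_2$, and in both cases
$\lambda_0/\lambda_2\sim\mu/\lambda_1$.

Let $\vartheta=|\sin\angle(\xi,\eta)|$, so that
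$|\eta\wedge\zeta|=|\xi||\eta|\vartheta$. Then $n\lesssim\lambda_2m$, where $m=1$ in
case (a) and $m=\vartheta$ in case (b). Define
$$\Phi=\iota_1|\eta|+\iota_2|\zeta|-\iota_0|\xi|\,.$$

\noindent{\bf Integration over the input frequency.} We claim that for fixed $\xi$
and $c$
\begin{equation}\label{I1}
\int_{|\Phi-c|\le1}d\eta\lesssim\lambda_1^2\mu^{-\half}\,.
\end{equation}
This is trivial for $\mu=1$, so let $\mu\ge2$. The set where
$\vartheta\le\mu^{-1/2}$ has measure $O(\lambda_1^2\mu^{-1/2})$. On its complement
$$|\nabla_\eta\Phi|\ge\frac{|\eta\wedge\zeta|}{|\eta||\zeta|}
=\vartheta\,\frac{|\xi|}{|\zeta|}\gtrsim\frac{\mu^{1/2}}{\lambda_1}\,,$$
and Lemma \ref{Lem.arc} with $\varrho\sim\lambda_1$ gives \eqref{I1}.

\noindent{\bf Integration over the output frequency.} Now fix $\zeta$. Then $\xi$
ranges over a disc of radius $O(\mu)$, centered at $0$ or at $\zeta$. In both cases
(a) and (b) we have $m^p\le m\le|\nabla_\xi\Phi|$. Lemma \ref{Lem.arc} therefore
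bounds the integral of $m^p$ over $\{|\Phi-c|\le1\}$ by $O(\mu)$. On the disc the
values of $\Phi$ lie in an interval of length $O(\mu)$. Since
$pb'=-1+2p\epsilon\in(-1,0)$, summation over unit intervals gives
\begin{equation}\label{I2}
\int m^p\langle\Phi+c\rangle^{pb'}\,d\xi\lesssim\mu^{1+2p\epsilon}\,,
\end{equation}
uniformly in $\zeta$ and $c$.

\noindent{\bf H\"older's inequality.} We introduce the modulations
$$\ell_1=\tau_1-\iota_1|\eta|\,,\qquad\ell_2=\tau-\tau_1-\iota_2|\zeta|\,,\qquad
\ell_0=\tau-\iota_0|\xi|=\ell_1+\ell_2+\Phi\,,$$
and put $f=\langle\ell_1\rangle^b|\widetilde u_{\lambda_1}|$,
$g=\langle\ell_2\rangle^b|\widetilde v_{\lambda_2}|$ and
$L=\langle\ell_1\rangle\langle\ell_2\rangle$. With $\frac1q=1-\frac2p$ we have
$b=\frac{1+\epsilon}q+\frac{1+2\epsilon}p$. Hence
\begin{align*}
J(\tau,\xi)&:=\iint mfgL^{-b}\,d\ell_1d\eta\\
&\le\|f\|_{L^p}\Big(\iint L^{-1-\epsilon}\,d\ell_1d\eta\Big)^{\frac1q}
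\Big(\iint m^pg^pL^{-1-2\epsilon}\,d\ell_1d\eta\Big)^{\frac1p}\,.
\end{align*}
The middle factor is absent for $p=2$. For $p>2$ we write
$\ell_2=\ell_0-\ell_1-\Phi$ and integrate first in $\eta$. By \eqref{I1} this factor
is $O((\lambda_1^2\mu^{-1/2})^{1/q})$.

We multiply by $\langle\ell_0\rangle^{b'}$, raise to the power $p$ and integrate over
$(\tau,\xi)$. In the last factor we pass to the variables
$(\ell_2,\zeta,\ell_1,\xi)$, which preserves the measure. We integrate in $\xi$ by
\eqref{I2} with $c=\ell_1+\ell_2$, then in $\ell_1$, and finally in $(\ell_2,\zeta)$.
Recalling that $s_*=\frac32-\frac2p$, we obtain
\begin{align*}
\|\langle\ell_0\rangle^{b'}J\|_{L^p_{\tau\xi}}
&\lesssim(\lambda_1^2\mu^{-\half})^{1-\frac2p}\mu^{\frac1p+2\epsilon}
\|f\|_{L^p}\|g\|_{L^p}\\
&=\lambda_1^{2s_*-1}\mu^{1-s_*+2\epsilon}\|f\|_{L^p}\|g\|_{L^p}\,.
\end{align*}

\noindent{\bf Summation.} The block thus contributes to
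$\|w\|_{X^{s-1,b'}_{\iota_0}}$ at most a constant times
$$\lambda_0^{s-1}\lambda_2^{1-s}\lambda_1^{2s_*-1-s}\mu^{1-s_*+2\epsilon}
\|u_{\lambda_1}\|_{X^{s,b}_{\iota_1}}\|v_{\lambda_2}\|_{X^{s,b}_{\iota_2}}\,.$$
If $\lambda_1\ll\lambda_2\sim\lambda_0$, the coefficient is comparable to
$\lambda_1^{2\epsilon-\sigma}$. We sum in $\ell^1$ over $\lambda_1$ and in $\ell^p$
over $\lambda_2$. If $\lambda_0\lesssim\lambda_1\sim\lambda_2$, it is comparable to
$\lambda_0^{\sigma+2\epsilon}\lambda_1^{-2\sigma}$, which is absolutely summable.
\end{proof}

\section{Local well-posedness}
We may assume $R\ge1$. Let $K=(C_1R)^2$ with a large constant $C_1$. The constants
$C_0$, $C_1$ and those implicit in $\lesssim$ do not depend on $R$, and $C_0$ is
chosen before $C_1$. Constants which may depend on $R$ are written $C(R)$.

Let $\Pi$ be the multiplier whose symbol is the indicator function of $\{|\xi|>K\}$,
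and put
$$\Pi^c=1-\Pi\,,\qquad\QQ=\Pi\nabla\Delta^{-1}\dv\,,\qquad\PP=1-\QQ\,.$$
These projections are bounded on all our spaces, uniformly in $K$. We shall solve
\eqref{ev} under the gauge condition
\begin{equation}\label{K}
\QQ A=0\,,\qquad\Pi^cA_0=0\,.
\end{equation}
Smallness will come from
\begin{equation}\label{gain}
\|\Pi f\|_{\alpha-\half}\le K^{-\half}\|f\|_\alpha\,.
\end{equation}

Each map constructed below is a convergent series of bounded multilinear maps, or
the fixed point of a uniform contraction built from such series. All these maps are
therefore real analytic, their derivatives of any fixed order are bounded by
$C(R)$, and they commute with translations. They also preserve the property that
the fields are $\g$-valued.

We begin with the data.

\begin{lemma}\label{Lem.data}
Let $\|a\|_s+\|\dot a\|_{s-1}+\|\rho_0\|_{s-1}<R$. There is a $\g$-valued
$v=v(a)$ with $\|v\|_{s+1}\le4R$ such that the fields
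$$a'=e^vae^{-v}-(\nabla e^v)e^{-v}\,,\qquad\dot a'=e^v\dot ae^{-v}\,,\qquad
\rho_0'=e^v\rho_0e^{-v}$$
satisfy $\QQ a'=0$ and $\|a'\|_s+\|\dot a'\|_{s-1}+\|\rho_0'\|_{s-1}\lesssim R$.
\end{lemma}
\begin{proof}
We have $a'=a-\nabla v+\mathcal M(v,a)$, where
$$\mathcal M(v,a)=\sum_{k\ge1}\ad_v^k\Big(\frac a{k!}-\frac{\nabla v}{(k+1)!}\Big)\,.$$
It suffices to solve $v=\Pi\Delta^{-1}\dv(a+\mathcal M(v,a))$. On the ball
$\{v=\Pi v,\ \|v\|_{s+1}\le4R\}$ we have $\|v\|_{s+1/2}\le4/C_1$ by \eqref{gain}. By
\eqref{p2}, $\|\mathcal M(v,a)\|_s\lesssim R/C_1$, and $\mathcal M$ has Lipschitz
constant $O(1/C_1)$ with respect to $v$. The operator $\Pi\Delta^{-1}\dv$ maps
$\Hh{s}$ to $\Hh{s+1}$ with norm at most $2$. So the contraction mapping principle
applies. The bounds for the new data follow from \eqref{p2}.
\end{proof}

Our unknowns will be $A$, $Y=\PP E$ and the charge density $\rho$. We write
$E=Y+\nabla\psi$. The high frequency part of $D_jE_j=\rho$, and the first equation
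of \eqref{ev} with $\QQ$ applied to it, become
\begin{equation}\label{ell}
\psi=\Pi\Delta^{-1}\big(\rho-[A_j,Y_j+\partial_j\psi]\big)\,,\qquad
A_0=-\psi-\Pi\Delta^{-1}\partial_j[A_j,A_0]\,.
\end{equation}

\begin{lemma}\label{Lem.ell}
Let $\|A\|_s\le C_0R$ and $Y,\rho\in\Hh{s-1}$. Then \eqref{ell} has a unique solution
$\psi,A_0\in\Hh{s+\half}$, and
$$\|\psi\|_{s+\half}+\|A_0\|_{s+\half}\lesssim\|\rho\|_{s-1}+\|A\|_s\|Y\|_{s-1}\,.$$
The same is true for the norms $W^\alpha$. If $E\in\Hh{s-1}$ satisfies $D_jE_j=\rho$
and $\PP E=Y$, then $E=Y+\nabla\psi$.
\end{lemma}
\begin{proof}
By \eqref{p1}, $\|[A_j,Y_j]\|_{s-3/2}\lesssim\|A\|_s\|Y\|_{s-1}$. By \eqref{p1},
\eqref{p2} and \eqref{gain},
\begin{align*}
\|\Pi\Delta^{-1}[A_j,\partial_j\psi]\|_{s+\half}
&\lesssim K^{-\half}\|A\|_s\|\psi\|_{s+\half}\,,\\
\|\Pi\Delta^{-1}\partial_j[A_j,A_0]\|_{s+\half}
&\lesssim K^{-\half}\|A\|_s\|A_0\|_{s+\half}\,.
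\end{align*}
Since $K^{-1/2}\|A\|_s\le C_0/C_1$, both equations are solved by Neumann series. For
the last claim, note that $\Pi\Delta^{-1}\dv E=\Pi\Delta^{-1}(\rho-[A_j,E_j])$ lies in
$\Hh{s+\half}$ and solves the first equation of \eqref{ell}.
\end{proof}

\begin{Cor}\label{Cor.dense}
Smooth data are dense in $\mathcal D^s_R$.
\end{Cor}
\begin{proof}
Let $a_n,Y_n,\rho_n$ be the truncations of $a,\PP\dot a,\rho_0$ to $|\xi|\le n$. Put
$\dot a_n=Y_n+\nabla\psi(a_n,Y_n,\rho_n)$. This is smooth by the translation argument,
and $\dot a_n\to\dot a$ in $\Hh{s-1}$ by Lemma \ref{Lem.ell}. The high frequency part
of the charge density of $(a_n,\dot a_n)$ is $\Pi\rho_n$, which tends to $\Pi\rho_0$ in
$\Hh{s-1}$. Its low frequency part tends to $\Pi^c\rho_0$ by \eqref{p1}.
\end{proof}

We now turn to the evolution. We have
\begin{gather*}
D_kF_{kj}=\Delta A_j-\partial_j\dv A+\mathcal N_j(A,A)+[A_k,[A_k,A_j]]\,,\\
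\mathcal N_j(A,A')=\partial_k[A_k,A'_j]+[A_k,\partial_kA'_j-\partial_jA'_k]\,.
\end{gather*}
Applying $\PP$ to \eqref{ev} and using \eqref{K} leads to the system
\begin{equation}\label{red}
\partial_tA=Y+M\,,\qquad\partial_tY=-\Lambda^2A+N\,,\qquad\partial_t\rho=-[A_0,\rho]\,,
\end{equation}
where $\psi,A_0$ are defined by \eqref{ell}, $E=Y+\nabla\psi$, and
\begin{align*}
M&=\PP[A,A_0]\,,\\
N&=A-\Pi^c\nabla\dv A+\PP\big(\mathcal N(A,A)+[A_k,[A_k,A]]-[A_0,E]\big)\,.
\end{align*}
We prescribe $(A,Y,\rho)(0)=(a',\PP\dot a',\rho_0')$. Put
$u_\pm=\half(A\mp i\Lambda^{-1}Y)$, so that $A=u_++u_-$ and $Y=i\Lambda(u_+-u_-)$.
The first two equations of \eqref{red} then read
\begin{equation}\label{upm}
(\partial_t\mp i\Lambda)u_\pm=\tfrac12(M\mp i\Lambda^{-1}N)\,.
\end{equation}

\begin{lemma}\label{Lem.red}
If $T=T(R)$ is small, there is $(u_+,u_-,\rho)$ of norm $O(R)$ in
$X^{s,b}_+\times X^{s,b}_-\times X_0^{s-1,b}$, with $\QQ u_\pm=0$, which solves the
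Cauchy problem for \eqref{red} on $[-T,T]$. Moreover
\begin{equation}\label{A0}
\|A_0\|_{X_0^{s+1,b'}}\le C(R)\,.
\end{equation}
\end{lemma}
\begin{proof}
We write \eqref{upm} and the equation for $\rho$ in integral form, with the cutoffs
of Proposition \ref{Prop.lin}. We work on a ball of radius $O(R)$ in the subspace
$\QQ u_\pm=0$. By \eqref{emb} we can choose $C_0$ such that Lemma \ref{Lem.ell}
applies on this ball, both in the norms $W^\alpha$ and at each fixed time. It gives
$$\|A\|_{W^s}+\|E\|_{W^{s-1}}+\|\rho\|_{W^{s-1}}+\|\psi\|_{W^{s+\half}}
+\|A_0\|_{W^{s+\half}}\le C(R)\,.$$
We claim that
\begin{equation}\label{nl}
\|M\|_{X^{s,b'}_\pm}+\|N\|_{X_\pm^{s-1,b'}}+\|[A_0,\rho]\|_{X_0^{s-1,b'}}\le C(R)\,.
\end{equation}

By \eqref{p2}, $M$ is bounded in $W^s$, and $[A_0,E]$ and $[A_0,\rho]$ are bounded in
$W^{s-1}$. The cubic term is bounded in $W^{s-1}$ by \eqref{p1} with $\alpha=s$ and
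then $\alpha=s-\half$. The linear terms in $N$ are bounded in $W^{s-1}$ as well.

Next consider $\mathcal N(A,A)$. If one argument is replaced by $\Pi^cA$, the result
is bounded in $W^{s-1}$ by \eqref{p2}, at the cost of a power of $K$. The same holds
for $\Pi^c\mathcal N(\Pi A,\Pi A)$ by \eqref{p1}. In view of \eqref{emb} all these
terms are acceptable. The field $A^h=\Pi A$ is divergence-free, so the only remaining
term is
$$\Pi\PP\big(2[A^h_k,\partial_kA^h]-[A^h_k,\nabla A^h_k]\big)\,.$$
Let $\eta,\zeta$ be the frequencies of the first and second factor. Since
$\eta\cdot\widehat{A^h}(\eta)=0$, the first bracket has symbol
$O(|\eta\wedge\zeta|/|\eta|)$. The operator $\Pi\PP$ projects orthogonally to $\xi$, so
the projection of the second bracket has symbol
$O(|\xi\wedge\zeta|/|\xi|)=O(|\eta\wedge\zeta|/|\xi|)$. After inserting $A=u_++u_-$,
both are covered by Proposition \ref{Prop.bil}(b). This proves \eqref{nl}.

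By multilinearity and Lemma \ref{Lem.ell}, the same estimates hold for differences.
The factor $T^\epsilon$ in Proposition \ref{Prop.lin} then makes the iteration a
contraction.

To prove \eqref{A0} we insert the first equation of \eqref{ell} into the second:
$$A_0=\Pi\Delta^{-1}\big([A_j,Y_j]+[A_j,\partial_j\psi]-\rho-\partial_j[A_j,A_0]\big)\,.$$
The term $[A_j,Y_j]$ is bounded in $X_0^{s-1,b'}$ by Proposition \ref{Prop.bil}(a).
The other three terms are bounded in $W^{s-1}$ by \eqref{p1} and \eqref{p2}.
\end{proof}

It remains to recover the equations which were discarded in passing to \eqref{red}.

\begin{lemma}\label{Lem.con}
Let $(a,\dot a)\in\mathcal D^s_R$ be smooth and let $\rho_0$ be its charge density.
Then $(A_0,A,E)$ is smooth, solves \eqref{ev} on $[-T,T]$, and
$(A,E)(0)=(a',\dot a')$.
\end{lemma}
\begin{proof}
By the translation argument, $A,Y,\rho,\psi,A_0$ are continuous in time with values in
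every $\Hh{m}$. By \eqref{red}, $A,Y,\rho$ are $C^1$ in time with values in these
spaces. The same follows for $\psi$ and $A_0$, which are analytic and translation
equivariant functions of $A,Y,\rho$. By gauge covariance, $\rho_0'$ is the charge
density of $(a',\dot a')$. So $E(0)=\dot a'$ by Lemma \ref{Lem.ell}.

The second equation of \eqref{ell} says that $\QQ(E+DA_0)=0$, and \eqref{red} says
that $\partial_tA=\PP(E+DA_0)$. Thus the first equation of \eqref{ev} holds, that is,
$E_j=F_{0j}$. Put
$$\mathcal R_j=D_0E_j-D_kF_{kj}\,,\qquad Z=D_jE_j-\rho\,.$$
By construction $\PP\mathcal R=0$, $\Pi Z=0$ and $Z(0)=0$. We have the identities
$$D_jD_kF_{kj}=0\,,\qquad D_jD_0E_j-D_0D_jE_j=[F_{j0},E_j]=0\,.$$
Together with $D_0\rho=0$ they give $D_j\mathcal R_j=D_0Z$. The high and low
frequency parts of this equation are
$$\mathcal R=\Pi\nabla\Delta^{-1}\big([A_0,Z]-[A_j,\mathcal R_j]\big)\,,\qquad
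\partial_tZ=\Pi^c\big([A_j,\mathcal R_j]-[A_0,Z]\big)\,.$$
By \eqref{p1}, \eqref{p2} and \eqref{gain}, the first one yields
$$\|\mathcal R\|_s\lesssim\|A_0\|_{s+\half}\|Z\|_{s-1}+K^{-\half}\|A\|_s\|\mathcal R\|_s\,.$$
We absorb the last term and get $\|\mathcal R\|_s\le C(R)\|Z\|_{s-1}$. The second
equation now gives $\|\partial_tZ\|_{s-1}\le C(R)\|Z\|_{s-1}$. Hence $Z=0$ and
$\mathcal R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Take any triple $(a,\dot a,\rho_0)$ of norm less than $R$, and apply Lemmas
\ref{Lem.data} and \ref{Lem.red}. To return to the temporal gauge we solve
$$\partial_tU=UA_0\,,\qquad U(0)=e^{-v}\,.$$
With $U=1+V$ we consider the equation
$$V=\chi(t)(e^{-v}-1)+\chi(t/T)\int_0^t(A_0+VA_0)\,dt'\,.$$
By \eqref{A0}, \eqref{p3} and Proposition \ref{Prop.lin} it has a solution with
$\|V\|_{X_0^{s+1,b}}\le C(R)$, if $T=T(R)$ is small enough. In particular
$V\in C^0_b(\R,\Hh{s+1})$. The function $A_0$ is continuous, bounded and $\g$-valued,
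and the differential equation holds pointwise on $[-T,T]\times\R^2$. Thus $U$ takes
values in $G$ there, and $U^{-1}=U^*$. Define
$$S(a,\dot a,\rho_0)=\big(UAU^*-(\nabla U)U^*,\ UEU^*\big)\,.$$
By \eqref{p2} this belongs to $C^0([-T,T],\Hh{s}\times\Hh{s-1})$. The map $S$ is
analytic with bounded derivatives, which proves (iii) and the Lipschitz bound.

For smooth data in $\mathcal D^s_R$, Lemma \ref{Lem.con}, the translation argument and
\eqref{gauge} show that $S$ gives a smooth solution of \eqref{temp}. Together with
Corollary \ref{Cor.dense} this proves (ii). By \eqref{p1}, the expressions $D_kF_{kj}$
and $D_jE_j$ are continuous from $\Hh{s}\times\Hh{s-1}$ to $\Hh{s-2}$. So (i) follows
by approximation with smooth data.
\end{proof}

\section{Ill-posedness}
Choose $e_1,e_2\in\g$ with $[e_1,e_2]\ne0$. For a divergence-free Schwartz vector
field $w:\R^2\to\mathbb C^2$ put
$$a=e_1\,\mathrm{Re}\,w+e_2\,\mathrm{Im}\,w\,.$$
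By Theorem \ref{Thm1}(iii), the solution with data $(\theta a,0)$ has an expansion
$\sum_{k\ge1}\theta^k(A^{(k)},E^{(k)})$ for small $\theta$. Comparing powers of
$\theta$ in \eqref{temp} and in the Gauss law, we find $A^{(1)}=\cos(t|\nabla|)a$,
$E^{(1)}=\partial_tA^{(1)}$, and
\begin{equation}\label{second}
\dv E^{(2)}=-[A_j^{(1)},E_j^{(1)}]=-[e_1,e_2]\,\gamma\,,\qquad
A^{(2)}(t)=\int_0^tE^{(2)}\,dt'\,.
\end{equation}
Here
$$\gamma=\mathrm{Im}\,\big(\overline{\cos(t|\nabla|)w}\cdot\partial_t\cos(t|\nabla|)w\big)\,.$$

Let $h:\R^2\to\mathbb C^2$ be a Schwartz function with $y\cdot h(y)=0$. For
$\lambda\ge1$ define $w_\lambda$ by $\widehat w_\lambda(\eta)=\lambda^{-3/2}h(\eta/\lambda)$,
and let $a_\lambda,\gamma_\lambda$ be the corresponding $a,\gamma$. Then
\begin{equation}\label{size}
\|a_\lambda\|_\alpha\lesssim\lambda^{\alpha-s_*}\qquad(\alpha\ge0)\,.
\end{equation}

\begin{lemma}\label{Lem.lim}
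There is a constant $c\ne0$ such that, as $\lambda\to\infty$,
$$\widehat\gamma_\lambda(t,\xi)\to c\,\Theta(t\xi)\,,\qquad
\Theta(z):=\int|h(y)|^2|y|\sin\Big(z\cdot\frac y{|y|}\Big)\,dy\,.$$
The convergence is pointwise, and it is bounded for bounded $\xi$.
\end{lemma}
\begin{proof}
Up to a nonzero constant, $\widehat\gamma_\lambda(t,\xi)$ is the integral with respect
to $\eta$ of $\overline{\widehat w_\lambda(\eta)}\cdot\widehat w_\lambda(\eta+\xi)$ times
\begin{multline*}
|\eta+\xi|\cos(t|\eta|)\sin(t|\eta+\xi|)-|\eta|\sin(t|\eta|)\cos(t|\eta+\xi|)\\
=|\eta|\sin\big(t(|\eta+\xi|-|\eta|)\big)+O(|\xi|)\,.
\end{multline*}
Substitute $\eta=\lambda y$. Since $|\lambda y+\xi|-|\lambda y|\to\xi\cdot y/|y|$ for
$y\ne0$, the claim follows by dominated convergence.
\end{proof}

Let $\mathbb B$ be the unit disc. If
\begin{equation}\label{mom}
\partial_1\Theta(0)=\int y_1|h(y)|^2\,dy>0\,,
\end{equation}
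then $\Theta(t\,\cdot)$ does not vanish identically on $\mathbb B$, and hence
\begin{equation}\label{low}
\lim_{\lambda\to\infty}\|\widehat\gamma_\lambda(t)\|_{L^p(\mathbb B)}>0\qquad(t>0)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm2}]
A fixed rescaling changes each norm only by a bounded factor. So in each part it is
enough to treat one value of $t_0$.

(a) We may assume $0\le s<s_*$. Choose $\kappa>0$ with $5\kappa<s_*-s$, and let $T$ be
the time given by Theorem \ref{Thm1} for the exponent $s'=s_*+\kappa$ and $R=1$. We
take $t_0=T$.

Let $\varphi_0\in C_0^\infty(\R^2)$ be real, radial and nonzero, and let $h$ be the
Fourier transform of $(-\partial_2,\partial_1)(e^{ix_1}\varphi_0)$. Then $a_\lambda$ has
compact support. Condition \eqref{mom} holds because
$$\int y_1|h|^2\,dy=\int(2z_1^2+|z|^2+1)\,|\widehat\varphi_0(z)|^2\,dz\,.$$
Put $\theta=\lambda^{-4\kappa}$ and let $(A,E)$ be the solution with data
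$(\theta a_\lambda,0)$. By \eqref{size},
$\|\theta a_\lambda\|_{s'}\lesssim\lambda^{-3\kappa}$. For large $\lambda$, Theorem
\ref{Thm1}(iii) gives
$$(A,E)=\theta(A^{(1)},E^{(1)})+O(\lambda^{-6\kappa})\quad\text{in }
C^0([0,T],\Hh{s'}\times\Hh{s'-1})\,,$$
and the first term is $O(\lambda^{-3\kappa})$. By the Gauss law and \eqref{p1},
$$\dv E(T)=-\lambda^{-8\kappa}[e_1,e_2]\,\gamma_\lambda(T)+O(\lambda^{-9\kappa})
\quad\text{in }\Hh{s'-\frac32}\,.$$
Using \eqref{low} and \eqref{size} we arrive at
\begin{equation}\label{one}
\|\widehat E(T)\|_{L^p(\mathbb B)}\gtrsim\lambda^{-8\kappa}\,,\qquad
\|\theta a_\lambda\|_s\lesssim\lambda^{s-s_*-4\kappa}\,.
\end{equation}

We now superpose $m$ copies of this solution, translated by $(kl,0)$, $k=1,\dots,m$.
For large $l$ their supports are disjoint on $[0,T]$, so the sum is again a smooth
solution. The superposition multiplies all spatial Fourier transforms by
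$d_m(l\xi_1)$, where $d_m(x)=\sum_{k=1}^me^{-ikx}$. By the Riemann-Lebesgue lemma,
for every $F\in L^p(\R^2)$,
$$\lim_{l\to\infty}\|F\,d_m(l\xi_1)\|_{L^p}
=\Big(\frac1{2\pi}\int_0^{2\pi}|d_m|^p\,dx\Big)^{\frac1p}\|F\|_{L^p}
\sim m^{\frac1r}\|F\|_{L^p}\,.$$
Choose $m$ with $m^{1/r}\sim\lambda^{9\kappa}$, and then $l$ large. By \eqref{one} the
new data have norm $O(\lambda^{s-s_*+5\kappa})$ in $\Hh{s}$, which tends to zero. The
new electric field satisfies
$\|\widehat E(T)\|_{L^p(\mathbb B)}\gtrsim\lambda^\kappa$, so all its norms
$\|\cdot\|_\alpha$ tend to infinity.

(b) Let $t_0=T$ be the time given by Theorem \ref{Thm1} for the exponent $s_*+1$ and
$R=1$. We show that $(A^{(2)},E^{(2)})(T)$ is not bounded by $C\|a\|_{s_*}^2$. Let $h$
be supported in the disc of radius $\nu\le\half$ about $(1,0)$, with
$\int|y||h|^2\,dy=1$. Then \eqref{mom} holds.

If $r<2$, take $w=\sum_{k=1}^mw_{8^k\lambda}$. The Fourier supports of the summands are
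more than distance one apart. Hence $\|a\|_{s_*}\lesssim m^{1/p}$, and
$\widehat\gamma=\sum_k\widehat\gamma_{8^k\lambda}$ on $\mathbb B$. By \eqref{second} and
Lemma \ref{Lem.lim},
$$\liminf_{\lambda\to\infty}\|E^{(2)}(T)\|_{s_*-1}\gtrsim m\,.$$
Since $p>2$, this is incompatible with a bound $Cm^{2/p}$ for large $m$.

If $r=2$, take $w=w_\lambda$. Then $\|a\|_{H^{1/2}}\lesssim1$ uniformly in $\lambda$ and
$\nu$. By \eqref{second}, Lemma \ref{Lem.lim} and Fatou's lemma,
$$\liminf_{\lambda\to\infty}\|A^{(2)}(T)\|_{H^{1/2}}^2\gtrsim
\int\frac{\langle\xi\rangle}{|\xi|^2}\Big|\int_0^T\Theta(t\xi)\,dt\Big|^2d\xi\,.$$
As $\nu\to0$ we have $\Theta(z)\to\sin z_1$, and $|\Theta|\le1$. By Fatou's lemma again,
the lower limit of the right hand side is at least
$$\int\frac{\langle\xi\rangle}{|\xi|^2}\Big(\frac{1-\cos T\xi_1}{\xi_1}\Big)^2d\xi\,.$$
This is infinite, because the integral with respect to $\xi_2$ diverges for almost
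every $\xi_1$.
\end{proof}

\end{document}
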